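\documentclass[10pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Op}{O_\prec}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}

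\title{A short proof of the local law and the Tracy--Widom limit\\ for sparse stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Hwang, Lee and Yang on centered sparse stochastic block models with balanced communities and edge probabilities of similar order: the strong local law up to the edges, the estimate on the norm, and the Tracy--Widom limit. The error terms and the ranges of sparsity are unchanged. No cumulant expansion is used. The local law follows from Schur's formula after the fluctuation of the degrees is subtracted. In the Green function comparison, a symmetry removes all odd moments at once, and the fourth moment combines with the shift of the edge into a perfect square.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about a network is whether a proposed division into communities explains its structure. Spectral tests answer it by subtracting the fitted mean from the adjacency matrix and comparing the largest eigenvalue of the remainder with the Tracy--Widom law (\cite{BS,Lei}). The null model of such tests is the stochastic block model (SBM), in which edges appear independently, with probability $p_s$ inside a community and $p_d$ between communities.

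When the mean degree, of order $q^2$, is much smaller than the number $N$ of vertices, the edge of the normalized spectrum moves away from $2$ by an amount of order $q^{-2}$. For Erd\H{o}s--R\'enyi graphs, the local semicircle law is due to Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY}. Lee and Schnelli \cite{LS} found the shift and proved the Tracy--Widom limit for $q\ge N^{1/6+\epsilon}$. Hwang, Lee and Yang \cite{HLY} extended these results to the balanced SBM. Their local law rests on a recursive moment estimate for a polynomial of degree six, obtained from three nested cumulant expansions. Their comparison with a Gaussian matrix requires further expansions.

Later work on the homogeneous model reached smaller $q$ and rates of convergence by developing these expansions (\cite{HLaY,HK,HY,BSX}). Two other methods appeared recently. The Bernoulli flow of \cite{HeK} gives a local law for very sparse graphs, so far in the bulk. The criterion of \cite{BH} reduces universality to loop equations, which must then be verified for the model at hand.

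In this paper, we reprove the main theorems of \cite{HLY} by a direct argument. The simplification has three sources.
\begin{enumerate}[(1)]
\item At the required precision, the self-consistent equation is \emph{quadratic}. Its stability is therefore elementary (Lemma~\ref{lem:root}).
\item The large part of the error in Schur's formula is the centered degree of the vertex. Once it is subtracted, the variance profile causes no difficulty, and the shift of the edge is the variance of the degree (Lemma~\ref{lem:row}). This one computation serves all three theorems.
\item The spectrum does not change when a row and the corresponding column change sign. This allows us to replace the entries by symmetric random variables without computing any derivative of odd order (Lemma~\ref{lem:sym}).
\end{enumerate}

Several ingredients are borrowed. The weak law follows the scheme of \cite{EYY,EKYY}, and the iteration of self-improving bounds is as in \cite{EKYY2}. The moment argument in Proposition~\ref{prop:P}, which removes only one row, adapts the Stein-type method of G\"otze, Naumov and Tikhomirov \cite{GNT} for Wigner matrices; see also \cite{Ch}. The dependence of the Green function on the degrees is familiar from \cite{ADK}, and their average is the random shift of \cite{HLaY}. The comparison uses the smoothed counting function of \cite{EYY}, the moving edge of \cite{LS}, and the interpolation of \cite{KY}. Lemma~\ref{lem:sym} exploits the same parity as the expansions in unmatched indices of \cite{EYY,LS,SX,HHW}, and replaces them.

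Three results are quoted without proof: Rosenthal's inequality, a bound from \cite{BvH} that we need only for $\|H\|\le5$, and the Tracy--Widom limit for \emph{dense Gaussian} matrices with a variance profile \cite{BEY}. The last is also the end point of the comparison in \cite{HLY}. We use no result of \cite{HLY} or \cite{LS}, and no previously known local law.

Section~\ref{sec:def} contains the model and the theorems, and Section~\ref{sec:strategy} sets up the proof. We prove a weak local law in Section~\ref{sec:weak}, the strong local law and the norm estimate in Section~\ref{sec:strong}, and the Tracy--Widom limit in Section~\ref{sec:TW}. Appendix~\ref{app:m} constructs the deterministic measure, and Appendix~\ref{app:LDE} proves the large deviation estimates.

\begin{remark}[Notational remark]
Throughout, $N$ is large and $z=E+\ii\eta\in\C^+$. The letters $c,C$ stand for positive constants independent of $N$, and $a\sim b$ means $cb\le a\le Cb$. For $x\in\C^N$ we put $[x]:=N^{-1}\sum_ix_i$. Vectors are multiplied and estimated entrywise, and a scalar is identified with a constant vector.
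\end{remark}

\section{Definition and main results}\label{sec:def}

\subsection{Models and notations}

Partition $\{1,\dots,N\}$ into $K$ communities of equal size. The number $K$ may depend on $N$.

\begin{assumption}[Balanced sparse block matrix]\label{ass}
Fix $\phi>0$ and let $N^\phi\le q\le N^{1/2}$. The $N\times N$ matrix $H$ is real symmetric with zero diagonal. Its entries above the diagonal are independent and centered, and
\[
\sum_j\E H_{ij}^2=1,\qquad \E|H_{ij}|^k\le\frac{C_k}{Nq^{k-2}}\qquad(k\ge2)
\]
for some constants $C_k$. For $i\ne j$, the $k$-th cumulant of $H_{ij}$ is $\kappa_s^{(k)}$ if $i,j$ lie in the same community and $\kappa_d^{(k)}$ otherwise. The two variances are of similar order: $\kappa_s^{(2)}\sim\kappa_d^{(2)}$.
\end{assumption}

The centered and normalized adjacency matrix of a sparse SBM with $p_s\sim p_d\sim q^2/N$ is the main example. As in \cite{HLY}, we set
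\[
\zeta:=\frac NK\bigl(\kappa_s^{(2)}-\kappa_d^{(2)}\bigr),\qquad
\xi^{(4)}:=\frac{Nq^2}{K}\bigl(\kappa_s^{(4)}+(K-1)\kappa_d^{(4)}\bigr).
\]

\begin{remark}\label{rem:ass}
In \cite{HLY}, the hypothesis of similar order is stated in the abstract and used in the proofs, but it is not repeated in Assumption~2.1. Some such hypothesis is necessary for the Tracy--Widom limit: if $K=2$ and $\kappa_d^{(2)}=0$, then $H$ splits into two independent blocks and the limit is $F_1(2^{-2/3}s)^2$. For Theorems~\ref{thm:local} and~\ref{thm:norm} we only need the weaker condition $|\zeta|\le1-c$. The proof in \cite{HLY} needs it too, to bound the factor $P_2(\wt m)\approx(1-\zeta\wt m^2)^2/\wt m^2$ of its polynomial from below. We make no claim when $|\zeta|\to1$.
\end{remark}

We write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues of $H$, and
\[
G(z):=(H-z)^{-1},\qquad m(z):=\frac1N\tr G(z),\qquad \beta:=\frac1{q^2}+\frac1{N\eta}.
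\]

\begin{definition}[Stochastic domination]
An event holds \emph{with high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=\Op(Y)$, if for every $\epsilon>0$ we have $|X|\le N^\epsilon Y$ with high probability. Such bounds are always uniform in the indices and in $z$.
\end{definition}

\subsection{Main results}

The following are Theorems 2.6, 2.12 and 2.13 of \cite{HLY}, in the numbering of the arXiv version.

\begin{theorem}[Strong local law]\label{thm:local}
Under Assumption~\ref{ass}, there are a number
\begin{equation}\label{eq:L}
L=2+\xi^{(4)}q^{-2}+O(q^{-4})
\end{equation}
and an algebraic function $\wt m:\C^+\to\C^+$, both deterministic, with the following properties.
\begin{enumerate}[(1)]
\item $\wt m$ is the Stieltjes transform of a symmetric, absolutely continuous probability measure $\wt\rho$ on $[-L,L]$, whose density is positive on $(-L,L)$.
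\item $1+z\wt m+\wt m^2+q^{-2}\xi^{(4)}\wt m^4=0$ on $\C^+$.
\item Uniformly for $|E|<3$ and $0<\eta\le3$,
\[
|m(z)-\wt m(z)|\prec\frac1{q^2}+\frac1{N\eta}.
\]
\end{enumerate}
\end{theorem}

The inequality $L\ge2$, also stated in \cite{HLY}, holds exactly when $\xi^{(4)}\ge0$, as is the case for a sparse SBM; see Lemma~\ref{lem:mtilde}.

\begin{theorem}\label{thm:norm}
Under Assumption~\ref{ass}, we have $\bigl|\|H\|-L\bigr|\prec q^{-4}+N^{-2/3}$.
\end{theorem}

\begin{theorem}[Tracy--Widom limit]\label{thm:TW}
Under Assumption~\ref{ass} with $\phi>1/6$, for every $s\in\R$,
\[
\lim_{N\to\infty}\P\bigl(N^{2/3}(\lambda_1-L)\le s\bigr)=F_1(s),
\]
where $F_1$ is the GOE Tracy--Widom distribution function.
\end{theorem}

\section{Strategy and outline of the proof}\label{sec:strategy}

\subsection{Main strategy for the proof}

The central object is the centered weighted degree
\begin{equation}\label{eq:d}
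d_i:=\sum_{j\ne i}\bigl(H_{ij}^2-\E H_{ij}^2\bigr).
\end{equation}
It has size $q^{-1}$, and near the edge it is the main fluctuation of $G_{ii}$: we will see that $G_{ii}\approx m-d_i$. This is why the entrywise law alone is too weak. However, $d_i$ is real, so it does not enter the Ward identity. Its weighted averages have size $(q\sqrt N)^{-1}$, so it disappears under the matrix of variances. Only its variance survives, and this is the shift $L-2$.

\subsection{Admissible matrices}

The communities play no role in the proof. We work in a larger class, which also contains the interpolating matrices of Section~\ref{sec:TW}.

\begin{definition}\label{def:adm}
Let $N^\phi\le q\le N^{1/2}$. Let $H$ be real symmetric, with independent centered entries on and above the diagonal, and put $S_{ij}:=\E H_{ij}^2$. Let $L=2+\theta$ be a real number. The pair $(H,L)$ is \emph{admissible} if, for all $i,j$ and some constant $c_0\in(0,1]$,
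\begin{enumerate}
\item[(A1)] $\E|H_{ij}|^k\le C_kN^{-1}q^{2-k}$ and $\E|H_{ii}|^k\le C_kN^{-k/2}$ for $k\ge2$;
\item[(A2)] $\sum_jS_{ij}=1$, and $\|Sx\|_\infty\le(1-c_0)\|x\|_\infty$ whenever $[x]=0$;
\item[(A3)] $\sum_j\E H_{ij}^4=\theta+O(q^{-4}+N^{-1})$.
\end{enumerate}
\end{definition}

In particular, $\theta=O(q^{-2})$ and $H_{ij}\prec q^{-1}$. All our estimates are uniform over admissible pairs with given constants.

Assumption~\ref{ass} and \eqref{eq:L} give an admissible pair. Indeed, $\sum_j\E H_{ij}^4=\xi^{(4)}q^{-2}+O(N^{-1})$. Moreover $S_{ij}\ge c/N$ for $i\ne j$, and (A2) follows on writing $(Sx)_i=\sum_j(S_{ij}-c/N)x_j$. It also follows from $|\zeta|\le1-c$, because for $[x]=0$ the number $(Sx)_i+\kappa_s^{(2)}x_i$ is $\zeta$ times the mean of $x$ over the community of $i$.

Since $(-H,L)$ is admissible whenever $(H,L)$ is, it suffices to treat $E\ge0$. We fix an arbitrarily small $\ell>0$ and work on
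\[
\cD:=\{E+\ii\eta:\ 0\le E\le5,\ N^{-1+\ell}\le\eta\le\eta_0\},\qquad\eta_0:=12/c_0.
\]
Two routine facts will be used without comment. First, every moment of each random variable below is bounded by a power of $N$. Hence events of probability $O(N^{-D})$ can be ignored in expectations, and a bound $X\prec\Phi$ with deterministic $\Phi\ge N^{-C}$ passes to moments and conditional expectations of $X$. Second, when $\max|H_{ij}|\le1$, our functions of $z$ are $N^C$-Lipschitz on $\cD$. By a union bound over a fine grid, our estimates therefore hold simultaneously for all $z$.

\subsection{A quadratic equation}

In place of the quartic polynomial of Theorem~\ref{thm:local}, we use
\[
P(x):=x^2+zx+\frac{L^2}4=(x-m_+)(x-m_-),\qquad m_\pm:=\frac{-z\pm\omega}2,\qquad\omega:=\sqrt{z-L}\sqrt{z+L}.
\]
Here $m_+(z)=\frac L2m_{sc}(2z/L)$, where $m_{sc}$ is the Stieltjes transform of the semicircle law. Thus $\im m_+>0$, $|m_+|\le2/\eta$, and $|m_+|\le L/2\le|z+m_+|$.

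Let $\Lambda(x):=\min_\pm|x-m_\pm|$. For $0\le E\le5$ and $0<\eta\le\eta_0$ we have $|\omega|\sim|z-L|^{1/2}$ and
\begin{equation}\label{eq:alg}
\Lambda(x)\bigl(\Lambda(x)+|\omega|\bigr)\le3|P(x)|,\qquad
|z-2|+|x+1|\le\Lambda(x)+C\bigl(|\omega|+q^{-2}\bigr).
\end{equation}
The first inequality holds because the farther root is at distance at least $\max(\Lambda(x),|\omega|/2)$ from $x$. The second follows from $m_\pm+1=(2-z\pm\omega)/2$.

\begin{lemma}[Choice of the root]\label{lem:root}
Let $u$ be the Stieltjes transform of a probability measure, and let $b(\eta)$ be nonincreasing. If $\Lambda(u)\le b$ on a vertical segment with top $E+\ii\eta_0$, then $|u-m_+|\le3b$ on that segment.
\end{lemma}

\begin{proof}
Where $|\omega|\le2b$, this is the triangle inequality. Since $|\omega|$ increases with $\eta$, the remaining points form an upper subsegment. There $u$ is never equidistant from the two roots. At the top it is closer to $m_+$, because $|u-m_+|\le3/\eta_0$ and $\im(u-m_-)\ge\eta_0$. By continuity, it is closer to $m_+$ on the whole subsegment.
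\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:norm} will follow from the next result.

\begin{proposition}\label{prop:main}
If $(H,L)$ is admissible, then
\begin{align}
|m-m_+|&\prec\beta\qquad\text{on }\cD,\label{eq:strong}\\
|\lambda_1-L|&\prec q^{-4}+N^{-2/3}.\label{eq:edge}
\end{align}
\end{proposition}

\section{Proof of weak local law}\label{sec:weak}

In Sections~\ref{sec:weak} and~\ref{sec:strong}, the pair $(H,L)$ is admissible.

\subsection{Preliminaries}

The following bounds are standard (cf.\ \cite[Lemma 3.8]{EKYY}). A proof is included in Appendix~\ref{app:LDE}.

\begin{lemma}[Large deviation estimates]\label{lem:LDE}
Fix $i$ and let $h_j:=H_{ij}\mathbf 1_{j\ne i}$. If $b\in\C^N$ and $B\in\C^{N\times N}$ are independent of $h$, then
\begin{gather*}
\sum_jh_jb_j\prec\frac{\|b\|_\infty}q+\frac{\|b\|_2}{\sqrt N},\qquad
\sum_j(h_j^2-\E h_j^2)b_j\prec\frac{\|b\|_\infty}q,\\
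\sum_{j\ne k}h_jB_{jk}h_k\prec\frac{\max_{j\ne k}|B_{jk}|}q+\frac{\|B\|_{\HS}}N.
\end{gather*}
Moreover, for deterministic $b$ with $\|b\|_\infty\le C$,
\begin{equation}\label{eq:dbound}
d_i\prec\frac1q,\qquad[bd]\prec\frac1{q\sqrt N}.
\end{equation}
\end{lemma}

Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ removed, extended by zeros to an $N\times N$ matrix. Let $\E_i$ denote integration over row $i$. We will often use the Ward identity $\sum_k|G_{jk}|^2=\im G_{jj}/\eta$, which also holds for $G^{(i)}$. Put $g_i:=G_{ii}$ and $v:=g-m$. With $h$ as above and $y:=G^{(i)}h-\mathbf e_i$, Schur's formula reads
\begin{equation}\label{eq:schur}
-\frac1{g_i}=z-H_{ii}+h^TG^{(i)}h,\qquad G=G^{(i)}+g_i\,yy^T.
\end{equation}
In particular, $G_{ij}=-g_iy_j$.

\subsection{Self-consistent equations}

Define
\[
Z_i:=-H_{ii}+h^TG^{(i)}h-\sum_jS_{ij}G^{(i)}_{jj},\qquad
\mu_i:=-\Bigl(z+\sum_jS_{ij}G^{(i)}_{jj}\Bigr)^{-1},\qquad
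r_i:=\sum_jS_{ij}G_{ij}^2.
\]
Then $\E_iZ_i=0$, the variable $\mu_i$ is independent of row $i$, and $|r_i|\le C\im g_i/(N\eta)$. From \eqref{eq:schur} we get the exact identities
\begin{equation}\label{eq:exact}
g_i=\mu_i+\mu_iZ_ig_i,\qquad 1+(z+m)g+g\,Sv=r-gZ.
\end{equation}
Split the second one into its mean and the remainder. Since $[Sv]=0$, this gives
\begin{align}
1+zm+m^2&=[r-gZ]-[v\,Sv],\label{eq:mean}\\
\cL v&=r-gZ-[r-gZ],\qquad\text{where }\ \cL x:=(z+m)x+g\,Sx-[g\,Sx].\label{eq:fluct}
\end{align}
Let $\Gamma:=\max_{j,k}|G_{jk}-\delta_{jk}m_+|$. If $[x]=0$, then $[g\,Sx]=[(g-m_+)Sx]$, so $\cL x$ differs from $(z+m_+)x+m_+Sx$ by at most $3\Gamma\|x\|_\infty$. By (A2), the latter vector has norm at least $\frac L2c_0\|x\|_\infty$. Hence
\begin{equation}\label{eq:stab}
\|x\|_\infty\le C\|\cL x\|_\infty\qquad\text{if }[x]=0\text{ and }\Gamma\le c_0/4.
\end{equation}

\subsection{Continuity argument}

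\begin{lemma}[Weak local law]\label{lem:weak}
On $\cD$ we have $\Gamma\prec\beta^{1/4}$ and
\[
G_{jk}-\delta_{jk}m\prec\sqrt\beta,\qquad Z_i\prec\sqrt\beta,\qquad G^{(i)}_{jk}-G_{jk}\prec\beta\quad(j,k\ne i).
\]
In particular, $|G_{jk}|\le2$ and $|\mu_i|\le2$ with high probability.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and let $M_i:=\max_{j,k}|G^{(i)}_{jk}|$. By Lemma~\ref{lem:LDE} and the Ward identity, with high probability
\[
|y_j|+|Z_i|\le N^\epsilon(1+M_i)\sqrt\beta\qquad\text{for all }j\ne i\text{ and all }z\in\cD.
\]
We argue on this event. Suppose that $\Gamma\le c_0/4$ at some $z$, so that $|G_{jk}|\le2$. From $G^{(i)}_{jk}=G_{jk}+G_{ij}y_k$ we get $M_i\le2+o(1)(1+M_i)$, and hence $M_i\le3$. Thus $Z_i$, $r_i$, and $y_j$, $G_{ij}$ for $j\ne i$, are $O(N^\epsilon\sqrt\beta)$. The same bound follows for $v$ from \eqref{eq:fluct} and \eqref{eq:stab}, and then for $P(m)$ from \eqref{eq:mean}. By \eqref{eq:alg}, $\Lambda(m)\le N^\epsilon\beta^{1/4}$.

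Consequently, if $\Gamma\le c_0/4$ on a vertical segment with top $E+\ii\eta_0$, then Lemma~\ref{lem:root} improves this to $\Gamma\le CN^\epsilon\beta^{1/4}=o(1)$ on the same segment. At the top, $\Gamma\le3/\eta_0=c_0/4$. By continuity, all these bounds hold throughout $\cD$. The bound on $G^{(i)}-G$ follows from \eqref{eq:schur}, and $-1/\mu_i=z+m_++o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local} and Theorem~\ref{thm:norm}}\label{sec:strong}

\subsection{Estimates for one row}

Let $z\in\cD$. We call two deterministic positive numbers $a,\Phi$ \emph{control parameters} at $z$ if
\begin{equation}\label{eq:control}
|z-2|+|m+1|\prec a\prec1,\qquad
\frac{\im m}{N\eta}+\frac a{q^2}+\beta^2+\frac1{q\sqrt N}\prec\Phi^2\prec a\beta.
\end{equation}
The main case is $\Phi^2=a\beta$; a smaller $\Phi$ is needed only outside the spectrum. From \eqref{eq:control} we get
\[
\beta+a/q+N^{-1/2}\prec\Phi\prec\min\bigl(a,\sqrt\beta\bigr).
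\]
Let $b$ and $B=B^T$ be deterministic, with $b_i=O(1)$ and $B_{ij}=O(1/N)$. By \eqref{eq:dbound}, both $[bd]$ and $Bd$ are $\Op(\Phi^2)$. Therefore
\begin{equation}\label{eq:avg}
x=\pm d+\Op(\Phi)\qquad\Longrightarrow\qquad[bx]\prec\Phi,\quad[x\,Bx]\prec\Phi^2.
\end{equation}

\begin{lemma}\label{lem:row}
Let $a,\Phi$ be control parameters. Then, for every $i$:
\begin{enumerate}[(1)]
\item $g_iZ_i=d_i+\Op(\Phi)$ and $v_i=-d_i+\Op(\Phi)$. In particular, $\im g_i=\im m+\Op(\Phi)$ and $\im g_i/(N\eta)\prec\Phi^2$.
\item $\E_i(g_iZ_i)=\theta+\Op(\Phi^2)$ and $\E_i(g_i+1)^2=\theta+\Op(a^2)$.
\item $m=\wh m_i+\Op(\beta\Phi)$ for a random variable $\wh m_i$ independent of row $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Z_i=-d_i+Y_i$, where
\[
Y_i=-H_{ii}+\sum_{j\ne i}(H_{ij}^2-S_{ij})(G^{(i)}_{jj}+1)+\sum_{j\ne k}h_jG^{(i)}_{jk}h_k.
\]
By Lemma~\ref{lem:weak} and the Ward identity,
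\begin{equation}\label{eq:minor}
G^{(i)}_{jk}+\delta_{jk}\prec a+\sqrt\beta\quad(j,k\ne i),\qquad
\frac{\|G^{(i)}\|_{\HS}^2}{N^2}\prec\frac{\im m+\beta}{N\eta}\prec\Phi^2.
\end{equation}
Since $(a+\sqrt\beta)/q\prec\Phi$, Lemma~\ref{lem:LDE} gives $Y_i\prec\Phi$. For the same reason $(g_i+1)d_i\prec\Phi$, and so $g_iZ_i=d_i+\Op(\Phi)$.

As $r\prec\beta$, equation \eqref{eq:fluct} now reads $\cL v=-d+\Op(\Phi)$. On the other hand, $\cL(d-[d])=d+\Op(\Phi)$, because $z+m=1+\Op(a)$ while $Sd$ and $[d]$ are $\Op(\Phi^2)$. Applying \eqref{eq:stab} to $v+d-[d]$ gives $v+d\prec\Phi$. The last claims hold because $d_i$ is real.

(2) By part (1), \eqref{eq:avg} and Lemma~\ref{lem:weak}, we have $N^{-1}\sum_jb_j(G^{(i)}_{jj}+1)\prec a$ for every bounded deterministic $b$. Two choices of $b$ give
\[
\mu_i=-1+\Op(a),\qquad\E_i(d_iY_i)=\sum_{j\ne i}\var(H_{ij}^2)\,(G^{(i)}_{jj}+1)\prec\frac a{q^2}\prec\Phi^2.
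\]
By independence, (A1) and (A3), we have $\E d_i^2=\theta+O(q^{-4}+N^{-1})$ and $\E d_i^3=O(q^{-4})$. Also $Z_i^3+d_i^3\prec\beta\Phi$, since $Z_i,d_i\prec\sqrt\beta$ and $Z_i+d_i\prec\Phi$. Hence
\begin{equation}\label{eq:Zmom}
\E_iZ_i=0,\qquad\E_iZ_i^2=\theta+\Op(\Phi^2),\qquad\E_iZ_i^3\prec\Phi^2,\qquad Z_i^4\prec\Phi^2.
\end{equation}
Iterating \eqref{eq:exact} gives $g_i=\mu_i+\mu_i^2Z_i+\mu_i^3Z_i^2+\mu_i^3Z_i^3g_i$. Inserting \eqref{eq:Zmom}, we find
\[
\E_i(g_iZ_i)=\mu_i^2\theta+\Op(\Phi^2),\qquad
\E_i(g_i-\mu_i)^2=\mu_i^4\theta+\Op(\Phi^2),\qquad
\E_i(g_i-\mu_i)\prec\beta.
\]
We may replace $\mu_i^2\theta$ and $\mu_i^4\theta$ by $\theta$, since $a\theta\prec\Phi^2$. This proves the first claim. The second follows by squaring $g_i+1=(g_i-\mu_i)+(\mu_i+1)$.

(3) Taking the trace in \eqref{eq:schur}, we get
\[
m=\frac1N\tr G^{(i)}+g_iU,\qquad U:=\frac1N+h^TAh,\qquad A:=\frac1N(G^{(i)})^2.
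\]
By Cauchy--Schwarz, the Ward identity and part (1), $|A_{jk}|\le\max_l\im G^{(i)}_{ll}/(N\eta)\prec\Phi^2$. By \eqref{eq:minor} and $\|G^{(i)}\|\le1/\eta$, we have $\|A\|_{\HS}/N\prec\beta\Phi$. Thus $\E_iU\prec\Phi^2$, and Lemma~\ref{lem:LDE} gives $U-\E_iU\prec\Phi^2/q+\beta\Phi$. Since $g_i-\mu_i$, $q^{-1}$ and $\Phi$ are all $\Op(\sqrt\beta)$, we can take $\wh m_i:=N^{-1}\tr G^{(i)}+\mu_i\E_iU$.
\end{proof}

\subsection{Moment estimate}

\begin{proposition}\label{prop:P}
If $a,\Phi$ are control parameters, then $P(m)\prec\Psi:=\Phi\sqrt{a\beta}$.
\end{proposition}

\begin{proof}
Put $R_i:=g_iZ_i-d_i-\theta$, $P:=P(m)$ and $P_i:=P(\wh m_i)$. By Lemma~\ref{lem:row}(1) and \eqref{eq:avg}, the quantities $[r]$, $[v\,Sv]$ and $[d]$ are $\Op(\Phi^2)$. As $L^2/4=1+\theta+O(q^{-4})$ and $\Phi^2\prec\Psi$, equation \eqref{eq:mean} becomes
\[
P=-[R]+\Op(\Psi).
\]
Lemma~\ref{lem:row} also gives
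\[
R_i\prec\Phi,\qquad\E_iR_i\prec\Psi,\qquad P-P_i=(m-\wh m_i)(z+m+\wh m_i)\prec a\beta\Phi.
\]
In particular, $P-P_i\prec\Psi$ and $R_i(P-P_i)\prec\Psi^2$.

Fix an integer $p\ge1$ and let $\varphi(x):=\bar x|x|^{2p-2}$. Since $P_i$ is independent of row $i$,
\[
\E\bigl(R_i\varphi(P)\bigr)=\E\bigl((\E_iR_i)\varphi(P_i)\bigr)+\E\bigl(R_i(\varphi(P)-\varphi(P_i))\bigr).
\]
We have $|\varphi(P)-\varphi(P_i)|\le C|P-P_i|(|P|+|P_i|)^{2p-2}$. Hence both terms are $\Op\bigl(\Psi\,\E(|P|+\Psi)^{2p-1}\bigr)$. Averaging over $i$, we obtain
\[
\|P\|_{L^{2p}}^{2p}=\E\bigl(P\varphi(P)\bigr)\prec\Psi\bigl(\|P\|_{L^{2p}}+\Psi\bigr)^{2p-1}.
\]
Thus $\|P\|_{L^{2p}}\prec\Psi$ for every $p$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}[Proof of \eqref{eq:strong}]
Fix $z\in\cD$, and put $\Lambda:=\Lambda(m)$ and $a_*:=|\omega|+\beta$. Suppose that $\Lambda\prec a$ for a deterministic $a\in[a_*,C]$. Then $a$ and $\Phi=\sqrt{a\beta}$ are control parameters. Indeed, we have \eqref{eq:alg}, $\im m\le|m+1|$, and $(q\sqrt N)^{-1}\le\beta\sqrt\eta\le C\beta|\omega|$. Proposition~\ref{prop:P} yields
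\begin{equation}\label{eq:improve}
\Lambda(\Lambda+|\omega|)\prec a\beta,
\end{equation}
and in particular $\Lambda\prec\sqrt{aa_*}$.

By Lemma~\ref{lem:weak} we may start with a constant $a$. After $n$ steps we have $\Lambda\prec a_*N^{2^{-n}}$, so $\Lambda\prec a_*$. Now \eqref{eq:improve} with $a=a_*$ reads $\Lambda(\Lambda+|\omega|)\prec\beta(\beta+|\omega|)$. Hence $\Lambda\prec\beta$, and Lemma~\ref{lem:root} gives the claim.
\end{proof}

For \eqref{eq:edge}, we need a rough bound on the norm. By \cite[Corollary 3.12 and Remark 3.13]{BvH}, a symmetric matrix $A$ with independent centered entries, $|A_{ij}|\le b$ and $\sum_j\E A_{ij}^2\le1$, satisfies $\P(\|A\|\ge3+t)\le N\exp(-ct^2/b^2)$ for $t\ge0$. Apply this to $H$, truncated at $N^{-\phi/2}$ and recentered. By (A1), these operations change the norm by $o(1)$ with high probability. Thus $\|H\|\le5$ with high probability.

We also note that, by comparing the contributions of each eigenvalue,
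\begin{equation}\label{eq:gap}
\im m(E+\ii\eta)\le\frac{2\eta}{\eta'}\,\im m(E+\ii\eta')\qquad\text{if }\min_j|\lambda_j-E|\ge\eta'.
\end{equation}

\begin{proof}[Proof of \eqref{eq:edge}]
Let $\tau:=q^{-2}+N^{-1/3}$, fix a small $\epsilon>0$, and set $\eta':=N^{4\epsilon}\tau^2$. We show that $L-2\eta'\le\lambda_1\le L+\eta'$ with high probability.

For the upper bound, let $L+\eta'\le E\le5$ and define $\eta$ by $(N\eta)^{-1}=N^\epsilon\tau$. Then $\eta\le\tau^2$, and the explicit formula for $m_+$ gives
\[
\beta\sim N^\epsilon\tau,\qquad|\omega|\ge cN^\epsilon\beta,\qquad\im m_+\le C\eta/|\omega|\le\tau.
\]
By \eqref{eq:strong}, $\im m\prec\beta$. As $q^{-2}\le\tau$ and $(q\sqrt N)^{-1}\le\tau^2$, conditions \eqref{eq:control} hold with $a=|\omega|$ and $\Phi^2=N^{-\epsilon}a\beta$. Hence $P(m)\prec N^{-\epsilon/2}|\omega|\beta$. By \eqref{eq:strong} again, $|m-m_-|\ge|\omega|/2$ with high probability, so $m-m_+\prec N^{-\epsilon/2}\beta$. Therefore, with high probability, $\im m<(N\eta)^{-1}$ for all such $E$, and none of them is an eigenvalue.

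For the lower bound, let $E=L-\eta'$ and $\eta=N^{-\epsilon}\eta'$. At both $E+\ii\eta$ and $E+\ii\eta'$ we have $\im m_+\sim N^{2\epsilon}\tau$ and $\beta\le2\tau$. By \eqref{eq:strong}, the two values of $\im m$ are comparable with high probability. By \eqref{eq:gap}, there is then an eigenvalue within $\eta'$ of $E$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:norm}]
Lemma~\ref{lem:mtilde} gives \eqref{eq:L}, parts (1) and (2), and $|\wt m-m_+|\le Cq^{-2}$. So part (3) on $\cD$ follows from \eqref{eq:strong}. For $\eta<N^{-1+\ell}$, note that $\eta|m(E+\ii\eta)|$ is nondecreasing in $\eta$, because $|m'|\le\im m/\eta$. Hence $|m|+|\wt m|\le CN^\ell/(N\eta)$ there with high probability, which suffices as $\ell$ is arbitrary. The case $E<0$ follows by considering $-H$. Theorem~\ref{thm:norm} is \eqref{eq:edge} for $H$ and $-H$.
\end{proof}

\section{Proof of Tracy--Widom limit}\label{sec:TW}

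Let $\phi>1/6$, fix $s\in\R$, and put
\[
\epsilon:=\tfrac1{10}\bigl(\phi-\tfrac16\bigr),\qquad\eta:=N^{-2/3-4\epsilon},\qquad x_1:=sN^{-2/3},\qquad x_2:=N^{-2/3+\epsilon}.
\]
Fix a smooth $f:\R\to[0,1]$ with $f=1$ on $(-\infty,1/2]$ and $f=0$ on $[1,\infty)$. Define
\[
X:=\int_{x_1}^{x_2}\im\tr G(L+x+\ii\eta)\di x,\qquad F\equiv F(H,L):=f(X).
\]
We write $z_k:=L+x_k+\ii\eta$ and $\Delta A:=A(z_1)-A(z_2)$, so that $X=\Delta\im\tr\log(H-z)$. In this section,
\[
\Phi:=\frac1{N\eta}=N^{-1/3+4\epsilon},\qquad\Upsilon:=\Phi+\frac{N\Phi^2}{q^2}\le N^{-c}.
\]
Note that $q^{-2}\le\Phi$. For an admissible pair, \eqref{eq:strong} shows that $a=\Phi$ and $\Phi$ are control parameters at $z_1$ and $z_2$. At these two points, Lemma~\ref{lem:row} gives
\begin{equation}\label{eq:atedge}
g_i=-1-d_i+\Op(\Phi),\qquad\im g_i\prec\Phi,\qquad\im\E_i(g_i+1)^2\prec\Phi^2.
\end{equation}

\begin{lemma}\label{lem:F}
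Let $(H,L)$ be admissible.
\begin{enumerate}[(1)]
\item $\P\bigl(N^{2/3}(\lambda_1-L)\le s-N^{-\epsilon}\bigr)-o(1)\le\E F\le\P\bigl(N^{2/3}(\lambda_1-L)\le s\bigr)+o(1)$.
\item Every partial derivative of $X$ or $F$ in the matrix entries, of fixed positive order, is $\Op(\Phi)$. This holds simultaneously at all real symmetric matrices obtained from $H$ by replacing a bounded number of entries by numbers of modulus at most $N^{-\phi/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:edge}, $\lambda_1\le L+x_2$ with high probability. If also $\lambda_1\ge L+x_1$, then this eigenvalue contributes at least $\pi/2-o(1)$ to $X$, and $F=0$. If $\lambda_1\le L+x_1-\eta'$ with $\eta':=N^{-2/3-\epsilon}$, then \eqref{eq:gap} and \eqref{eq:strong} give
\[
X\prec Nx_2\cdot\frac\eta{\eta'}\cdot N^{-1/3+\epsilon}=N^{-\epsilon},
\]
and $F=1$ outside an event of negligible probability.

(2) The matrix $(\im G_{jk})$ is positive semidefinite. So $\max|\im G_{jk}|\prec\Phi$ by \eqref{eq:atedge}, while $\max|G_{jk}|\le2$ with high probability. The modified resolvent satisfies $G'=G-GVG'$, where $V$ is real and $\sum|V_{jk}|=o(1)$ with high probability. This identity gives $\max|G'_{jk}|\le3$, and its imaginary part gives $\max|\im G'_{jk}|\le2\max|\im G_{jk}|$. Each derivative of $X$ is $\Delta\im$ of a fixed real polynomial in the resolvent entries, hence is $\Op(\Phi)$. The chain rule gives the claim for $F$.
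\end{proof}

\subsection{Removal of the odd moments}

From now on $H$ satisfies Assumption~\ref{ass}. Let $\sigma=(\sigma_e)$ assign a sign to each edge $e=\{i,j\}$ of the complete graph, and let $\sigma H$ be the matrix with entries $\sigma_eH_e$. Each pair $(\sigma H,L)$ is admissible, with the same constants.

\begin{lemma}[Symmetrization]\label{lem:sym}
Uniformly in $\sigma$, we have $\E F(\sigma H,L)-\E F(H,L)\prec q^{-3}$.
\end{lemma}

\begin{proof}
Put $\psi(\sigma):=\E F(\sigma H,L)$. Let $T_e$ act on functions of $\sigma$ by flipping $\sigma_e$, and let $\nabla_J:=\prod_{e\in J}(1-T_e)$ for a set $J$ of edges. We first claim that, for bounded $|J|\ge1$,
\begin{equation}\label{eq:nabla}
\nabla_J\psi\prec(Nq)^{-|J|}.
\end{equation}
For a smooth function $A$ of one variable, Taylor's formula gives
\[
A(x)-A(-x)=2xA'(0)+\frac{x^3}2\int_{-1}^1(1-|u|)^2A'''(ux)\di u.
\]
Apply this successively to the entries $x=\sigma_eH_e$ with $e\in J$. Each linear term has mean zero by independence. By Lemma~\ref{lem:F}(2), what remains is at most $C\prod_{e\in J}\E|H_e|^3+O(N^{-D})$ for any $D$. This proves \eqref{eq:nabla}.

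Let $\alpha_k$ be the maximum of $|\nabla_J\psi(\sigma)|$ over all $\sigma$ and all self-avoiding paths $J$ with $k$ edges. Take such a path, with last vertex $i$ and last edge $e_0$. Flipping all edges at $i$ conjugates $\sigma H$ by a diagonal matrix of signs. It therefore preserves $\psi$, and hence $\nabla_J\psi$. Flipping $e_0$ alone changes the sign of $\nabla_J\psi$. Thus flipping all the \emph{other} edges at $i$ changes the sign of $\nabla_J\psi$. Flipping them one at a time, we get
\[
2|\nabla_J\psi(\sigma)|\le\sum_{e\ni i,\ e\ne e_0}\ \max_{\sigma'}|\nabla_{J\cup\{e\}}\psi(\sigma')|.
\]
Exactly $k-1$ of these edges return to the path, and the others extend it. By \eqref{eq:nabla},
\[
\alpha_k\le N\alpha_{k+1}+(k-1)\,\Op\bigl((Nq)^{-k-1}\bigr).
\]
Iterate up to a fixed $n$ with $q^{n-3}\ge N$, and bound $\alpha_n$ by \eqref{eq:nabla}. This gives
\[
\alpha_1\prec N^{-1}q^{-n}+N^{-2}q^{-3}\le2N^{-2}q^{-3}.
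\]
Any two sign configurations differ by fewer than $N^2$ flips, and the lemma follows.
\end{proof}

\subsection{Green function comparison}

Let $\wh H:=\sigma H$ with independent uniform signs, independent of $H$. Let $W$ be an independent real symmetric matrix with independent centered Gaussian entries of variance $(1-N^{-1})S_{ij}+N^{-1}\delta_{ij}$.

\begin{proposition}\label{prop:comp}
We have $\E F(\wh H,L)-\E F(W,2)\prec\Upsilon$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$ and independently for each $i\le j$, let $H^t_{ij}$ equal $\wh H_{ij}$ with probability $t$ and $W_{ij}$ otherwise. With $L_t:=2+t\theta$, the pairs $(H^t,L_t)$ are admissible, uniformly in $t$. Below, $G,g,d,z_k,X$ and $F$ refer to this pair. It suffices to prove that $\frac{\mathrm d}{\mathrm dt}\E F\prec\Upsilon$.

Let $F_{ij}(x)$ be the value of $F$ when the entries $(i,j)$ and $(j,i)$ are set to $x$. Since $\partial_LX=-\Delta\im\tr G$,
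\begin{equation}\label{eq:dt}
\frac{\mathrm d}{\mathrm dt}\E F=-\theta\sum_i\E\bigl(f'(X)\,\Delta\im g_i\bigr)+\sum_{i\le j}\E\bigl(F_{ij}(\wh H_{ij})-F_{ij}(W_{ij})\bigr).
\end{equation}
Expand $F_{ij}$ at $0$ with a remainder of order six, and use Lemma~\ref{lem:F}(2). The odd orders vanish by symmetry. The second order contributes $\Op(\Phi)$, because $\sum_{i,j}|\E\wh H_{ij}^2-\E W_{ij}^2|\le2$. The fourth moments of $W$ also contribute $\Op(\Phi)$, and the remainders contribute $\Op(Nq^{-4}\Phi)$. Moving the fourth derivative from $0$ to $H^t_{ij}$ costs $\Op(Nq^{-2}\Phi^2)$ in total, because $\E|H^t_{ij}|\le CN^{-1/2}$. With $\nu_{ij}:=\E H_{ij}^4=O(N^{-1}q^{-2})$, the last sum in \eqref{eq:dt} is therefore
\begin{equation}\label{eq:fourth}
\frac1{48}\sum_{i\ne j}\nu_{ij}\,\E\,\partial_{ij}^4F+\Op(\Upsilon).
\end{equation}

By the chain rule and Lemma~\ref{lem:F}(2), $\partial_{ij}^4F=f'(X)\partial_{ij}^4X+\Op(\Phi^2)$. With $V:=\mathbf e_i\mathbf e_j^T+\mathbf e_j\mathbf e_i^T$,
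\[
\partial_{ij}^4X=-6\,\Delta\im\tr(GV)^4=-12\,\Delta\im\bigl(g_i^2g_j^2+6g_ig_jG_{ij}^2+G_{ij}^4\bigr).
\]
The terms containing $G_{ij}$ are negligible, since $\sum\nu_{ij}|G_{ij}|^2\prec Nq^{-2}\Phi^2$ by the Ward identity. Next, $(g^2-1)/2=d+\Op(\Phi)$ by \eqref{eq:atedge}. So \eqref{eq:avg} with $B=q^2\nu$ gives $\sum\nu_{ij}(g_i^2-1)(g_j^2-1)\prec Nq^{-2}\Phi^2$. Multiplying out, and using (A3) together with $\im g_i^2\prec\Phi$, we get
\[
\im\sum_{i\ne j}\nu_{ij}g_i^2g_j^2=2\theta\sum_i\im g_i^2+\Op(\Upsilon).
\]
Hence \eqref{eq:fourth} equals $-\frac\theta2\sum_i\E\bigl(f'(X)\Delta\im g_i^2\bigr)+\Op(\Upsilon)$. The first term of \eqref{eq:dt} completes the square:
\begin{equation}\label{eq:square}
\frac{\mathrm d}{\mathrm dt}\E F=-\frac\theta2\sum_i\E\bigl(f'(X)\,\Delta\im(g_i+1)^2\bigr)+\Op(\Upsilon).
\end{equation}

It remains to integrate over row $i$. Define $X^{(i)}$ as $X$, with $G^{(i)}$ in place of $G$. By \eqref{eq:schur}, $\tr G-\tr G^{(i)}=(G^2)_{ii}/g_i=\partial_z\log g_i$. Thus $X-X^{(i)}=-\Delta\arg g_i$, where $\arg g_i\in(0,\pi)$. By \eqref{eq:atedge}, $\arg g_i=\pi+\Op(\Phi)$ at $z_1$ and $z_2$, so $X-X^{(i)}\prec\Phi$. Since also $\im(g_i+1)^2\prec\Phi$, each expectation in \eqref{eq:square} equals
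\[
\E\bigl(f'(X^{(i)})\,\Delta\im\E_i(g_i+1)^2\bigr)+\Op(\Phi^2)=\Op(\Phi^2),
\]
by the last bound in \eqref{eq:atedge}. As $\theta=O(q^{-2})$, the right side of \eqref{eq:square} is $\Op(\Upsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
We use the following case of \cite[Theorem 2.7]{BEY}, combined with \cite{TW}. If a real symmetric matrix has independent centered Gaussian entries, whose variances lie in $[c/N,C/N]$ and sum to one in each row, then $N^{2/3}(\lambda_1-2)$ converges in law to $F_1$.

This applies to $W$, so $\E F(W,2)\to F_1(s)$ by Lemma~\ref{lem:F}(1). By Proposition~\ref{prop:comp} and Lemma~\ref{lem:sym}, averaged over $\sigma$, also $\E F(H,L)\to F_1(s)$. Since $s$ is arbitrary and $F_1$ is continuous, Lemma~\ref{lem:F}(1) for $H$ gives the theorem.
\end{proof}

\appendix

\section{Properties of \texorpdfstring{$\wt\rho$ and $\wt m$}{the deterministic measure}}\label{app:m}

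The function $\wt m$ was introduced in \cite{LS}. We include a construction and compare it with $m_+$. Let $\gamma:=\xi^{(4)}q^{-2}=O(q^{-2})$.

\begin{lemma}\label{lem:mtilde}
There are $L=2+\gamma+O(\gamma^2)$ and $\wt m$ with $|\wt m|\le2$ that satisfy parts (1) and (2) of Theorem~\ref{thm:local}. Moreover, $|\wt m-m_+|\le Cq^{-2}$ for $0\le E\le5$ and $0<\eta\le\eta_0$.
\end{lemma}

\begin{proof}
The equation in part (2) reads $Q(\wt m)=z$, where $Q(x):=-x^{-1}-x-\gamma x^3$. We have
\[
\im Q(re^{\ii\alpha})=\sin\alpha\,\bigl(r^{-1}-r-\gamma r^3(4\cos^2\alpha-1)\bigr).
\]
For small $\gamma$, the bracket is strictly decreasing in $r\in(0,2]$, with a single zero $r(\alpha)=1+O(\gamma)$. Thus $Q$ maps the Jordan domain $\Omega:=\{re^{\ii\alpha}:0<\alpha<\pi,\ 0<r<r(\alpha)\}$ into $\C^+$, and its boundary into $\R\cup\{\infty\}$. So $Q:\Omega\to\C^+$ is proper. Its degree is one, because the preimages of a large $z$ lie near the simple pole at $0$.

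Let $\wt m:\C^+\to\Omega$ be the inverse map. Since $z\wt m(z)\to-1$ at infinity, it is the Stieltjes transform of a probability measure $\wt\rho$. This measure is symmetric because $\wt m(-\bar z)=-\overline{\wt m(z)}$. By Carath\'eodory's theorem, $\wt m$ extends to a homeomorphism of the closures, so $\wt\rho$ has the continuous density $\pi^{-1}\im\wt m$. The density is positive exactly on the image under $Q$ of the open curved part of $\partial\Omega$. With $r_0:=r(0)=r(\pi)$, this image is $(-L,L)$, where
\[
L=Q(-r_0)=r_0^{-1}+r_0+\gamma r_0^3=2+\gamma+O(\gamma^2).
\]

Finally, $P(\wt m)=\gamma(1-\wt m^4)+O(q^{-4})$ and $|1-\wt m^4|\le C|\wt m+1|$. By \eqref{eq:alg}, the number $\Lambda=\Lambda(\wt m)$ satisfies $\Lambda(\Lambda+|\omega|)\le Cq^{-2}(\Lambda+|\omega|+q^{-2})$. Hence $\Lambda\le Cq^{-2}$, and Lemma~\ref{lem:root} applies.
\end{proof}

\section{Proof of Lemma~\ref{lem:LDE}}\label{app:LDE}

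By conditioning, we may take $b$ and $B$ deterministic. Rosenthal's inequality \cite{Ro} states that, for independent centered $X_j$ and $p\ge2$,
\[
\Bigl\|\sum_jX_j\Bigr\|_{L^p}\le C_p\Bigl(\sum_j\E|X_j|^2\Bigr)^{1/2}+C_p\Bigl(\sum_j\E|X_j|^p\Bigr)^{1/p}.
\]
Apply it to the first two sums in the lemma and to $[bd]=N^{-1}\sum_{i<j}(b_i+b_j)(H_{ij}^2-S_{ij})$. By (A1), each $L^p$ norm is at most $C_pN^{1/p}$ times the claimed bound. Markov's inequality with large $p$ proves these estimates, including $d_i\prec q^{-1}$.

The off-diagonal quadratic form is four times the average, over all $I\subset\{1,\dots,N\}$, of $\sum_{j\in I}h_jb_j^I$, where $b_j^I:=\sum_{k\notin I}B_{jk}h_k$. Put $B_o:=\max_{j\ne k}|B_{jk}|$. For $j\in I$, the linear estimate gives
\[
\|b_j^I\|_{L^p}\le C_pN^{1/p}\Bigl(\frac{B_o}q+\Bigl(\frac1N\sum_{k\ne j}|B_{jk}|^2\Bigr)^{1/2}\Bigr)\le2C_pN^{1/p}B_o.
\]
The vector $b^I$ is independent of $(h_j)_{j\in I}$. A second application of the linear estimate therefore bounds the $L^p$ norm of $\sum_{j\in I}h_jb_j^I$ by $C_pN^{3/p}(B_o/q+\|B\|_{\HS}/N)$. Average over $I$ and apply Markov's inequality. \qed

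\end{document}
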